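# The exceptional primes for Lusztig's character formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lusztig's formula $[V_\lambda]=E^\infty_\lambda$ gives the characters of all simple modules of an almost simple group in large characteristic. We show that the product of all primes for which it fails is at most $\exp\big(|W|(h+3)^{N+6}\big)$, where $h$ is the Coxeter number and $N$ is the number of positive roots. In rank $r$ this is $\exp\exp O(r^2\log r)$. Fiebig's bound on the largest such prime is at least $\exp\exp(cr^3)$. We also give an exact criterion for the formula to hold when $p>h^8$, and a replacement formula valid for every $p$.

## 1. Introduction

Let $G$ be an almost simple, simply connected group over an algebraically closed field of characteristic $p$. Let $X\supset X^+$ be the weights and dominant weights, $Y$ the coroot lattice, $R^+$ the positive roots, and $\alpha_1,\dots,\alpha_r$ the simple roots. Let $W$ be the Weyl group and $h$ the Coxeter number. Put $N=|R^+|$ and $H=\operatorname{ht}(2\rho)$. We have
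$$N=rh/2<h^2/2,\qquad N\le H\le Nh/2<h^3/4. \tag{1}$$
The bound $H\le Nh/2$ holds because the number of roots of height $j$ decreases weakly for $1\le j<h$.

We follow the notation of [L]. For $\lambda\in X^+$, $[V_\lambda]$ is the character of the simple module, and $\lambda=\sum p^k\lambda^k$ with each $\lambda^k$ restricted. The Weyl character is $E^0_\lambda$, and $E^1_\lambda$ is the usual alternating sum of Weyl characters with Kazhdan–Lusztig coefficients. By iteration Lusztig defines a character $E^\infty_\lambda$. For $p$ not very small it equals $\prod_k(E^1_{\lambda^k})^{(k)}$, where $(k)$ denotes the $k$-th Frobenius twist. The main theorem of [L] states that, for $p\ge c_G$,
$$[V_\lambda]=E^\infty_\lambda\quad\text{for all }\lambda\in X^+. \tag{L}$$
For a fixed root system, call $p$ *exceptional* if (L) fails.

### Previous results

- There are finitely many exceptional primes. This is due to Andersen, Jantzen and Soergel [AJS], together with the quantum character formula of Kazhdan–Lusztig, Lusztig and Kashiwara–Tanisaki.
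- The best explicit upper bound I know of is Fiebig's number $U$ [F2].
- For $SL_n$, the size and the number of the exceptional primes grow at least exponentially in $n$. This is due to Williamson, with Kontorovich and McNamara [W].
- Riche and Williamson give a formula in terms of $p$-Kazhdan–Lusztig polynomials for $p\ge 2h-1$ [RW1]. Their tilting character formula [RW2], combined with work of Sobaje [So], determines the simple characters for all $p$. These results do not say when (L) holds.

### New results

**Theorem 1.** *Let $\ell$ be the least integer $\ge h$ that is prime to $6$, so that $\ell\le h+3$. Put*
$$M_G=|W|\,\ell^{N+6}.$$
*The product of all exceptional primes is at most $\exp(M_G)$. In particular, (L) holds for every $p>\exp(M_G)$, and it holds for all primes with at most $M_G$ exceptions.*

To compare with [F2], recall that $U\ge (m!\,(m-1)!)^m$. Here $m$ is the largest stalk rank of a Bott–Samelson module for a certain affine Weyl group element $\hat w_0$ of length $H$. The stalk ranks sum to $2^H$, and at most $|W|2^N$ elements lie below $\hat w_0$. Hence $m\ge 2^{H-N}/|W|$, and $\log U\ge m^2$ once $m\ge4$.

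| | $\log U$ is at least | $M_G$ is at most |
|---|---|---|
| $SL_n$ | $\exp(0.23\,n^3-O(n^2))$ | $\exp(\tfrac12n^2\log n+O(n\log n))$ |
| $E_8$ | $10^{656}$ | $10^{197}$ |

No improvement is claimed in small rank. By [W], a bound on the product of the exceptional primes must be doubly exponential. For $SL_n$, a gap remains between the inner exponents $cn$ and $\frac12n^2\log n$.

Theorem 1 follows from an exact criterion. An *alcove* is a component of the complement in $X\otimes\mathbb R$ of the hyperplanes $\langle\xi,\beta^\vee\rangle\in\mathbb Z$. It is *restricted* if $0<\langle\xi,\alpha_i^\vee\rangle<1$ on it for all $i$. For an integer $n\ge h$ and an alcove $A$, let $\lambda_n(A)$ be the unique weight $\lambda\in W\rho-\rho+n\mathbb ZR$ with $(\lambda+\rho)/n\in A$.

**Theorem 2.** *Let $p>h^8$, and let $\ell\ge h$ be any integer prime to $6p$. Let $\zeta\in\mathbb C$ be a primitive $\ell$-th root of unity and $\mathfrak p$ a prime of $\mathbb Z[\zeta]$ above $p$. For a restricted alcove $A$, the following are equivalent:*

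1. *$[V_{\lambda_p(A)}]=E^1_{\lambda_p(A)}$.*
2. *The quantum Shapovalov matrices at $\zeta$ of highest weight $\lambda_\ell(A)$, defined in §3, have the same ranks modulo $\mathfrak p$ as over $\mathbb C$.*

*Moreover, (L) holds if and only if these conditions hold for every restricted alcove.*

With $\ell$ fixed, the matrices in condition 2 do not depend on $p$, and their ranks sum to at most $\ell^N$. In type $A$, a comparison of this kind can also be extracted from [EL] or [BCH]. The proof here is uniform in all types.

Our tool is a character formula with no restriction on $p$. Put $S=\mathbb Z_p[[\alpha_1^\vee,\dots,\alpha_r^\vee]]$. Consider the graph on $X$ with an edge $y-m\beta\to y$, labelled $\beta^\vee+np\in S$, whenever $\beta\in R^+$, $m\ge1$ and $\langle y+\rho,\beta^\vee\rangle-m=np$. Let $b(w,y)$ be the stalk ranks of its Braden–MacPherson sheaves (§2), and let $c(w,y)$ be the inverse matrix.

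**Theorem 3.** *For every prime $p$ and every $\lambda\in X^+$,*
$$[V_\lambda]=\prod_{k\ge0}\Big(\sum_{\mu\in X^+}c(\mu,\lambda^k)\,E^0_\mu\Big)^{(k)}.$$

### Sources of the method

Comparing modular and quantum representations by deformation is the idea of [AJS]. Moment graph sheaves are due to Braden and MacPherson [BM], and Fiebig [F1] linked them to category $\mathcal O$. Our graphs are versions of Lanini's periodic graph [La].

Our quantum Verma modules are those of Gaitsgory's mixed quantum group, studied over $\mathbb C$ by Situ [Si]. Their modular analogues appear in work of Losev, and I understand that Dhillon and Losev have announced character formulas based on them. The Whittaker functional follows Kostant and Backelin, and its quantum form follows Feigin and Sevostyanov. The grading in §5 is Adams's splitting of $p$-adic $K$-theory.

## 2. Sheaves on moment graphs

Let $S$ be a regular local ring with maximal ideal $\mathfrak m$ and residue field $\Bbbk$. A *moment graph* is a finite directed graph without directed cycles or multiple edges, in which each edge $x\to y$ is labelled by a prime element $a_{xy}\in S$. We require that edges with a common vertex have non-associate labels. Fix a total order $\prec$ that increases along edges.

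A *sheaf* $\mathcal M$ consists of finite free $S$-modules $\mathcal M_x$ and, for each edge $x\to y$, a linear map $\rho_{xy}:\mathcal M_y\to\mathcal M_x/a_{xy}\mathcal M_x$. For a set $J$ of vertices, let
$$\Gamma(J)=\Big\{s\in\bigoplus_{x\in J}\mathcal M_x:\ \rho_{xy}s(y)=s(x)\bmod a_{xy}\text{ for all edges in }J\Big\}.$$
Put
$$\partial_y=(\rho_{xy})_x:\ \mathcal M_y\longrightarrow\bigoplus_{x\to y}\mathcal M_x/a_{xy}\mathcal M_x,\qquad \mathcal K_y=\ker\partial_y.$$
Let $\mathcal M_{\partial y}$ be the image of $\Gamma(\prec y)$ in the same direct sum. Call $\mathcal M$ *good* if $\partial_y\mathcal M_y=\mathcal M_{\partial y}$ for all $y$. In that case global sections surject onto each $\mathcal M_y$, and we have exact sequences
$$0\to\mathcal K_y\to\Gamma(\preceq y)\to\Gamma(\prec y)\to0. \tag{2}$$

The *Braden–MacPherson sheaf* $\mathcal B=\mathcal B(w)$ is defined recursively. Put $\mathcal B_w=S$, and $\mathcal B_y=0$ if there is no path from $w$ to $y$. For any other $y$, let $J_y$ be the set of vertices other than $y$ that admit a path to $y$. Take $\partial_y$ to be a projective cover of the image of $\Gamma(J_y)$.

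A section of $\mathcal B$ on a set closed under predecessors extends, one vertex at a time, to a global section. So $\Gamma(\prec y)\to\Gamma(J_y)$ is onto, and $\mathcal B$ is good. The rank
$$b(w,y)=\operatorname{rk}\mathcal B(w)_y$$
depends only on the *interval* $[w,y]$, the subgraph of vertices lying on paths from $w$ to $y$. It is therefore also defined for infinite graphs with finite intervals.

A *frame* of $\mathcal M$ is a family of global sections $s_{y,i}$, with $1\le i\le\operatorname{rk}\mathcal M_y$, such that:

- **(F1)** $s_{y,i}(x)=0$ for $x\prec y$.
- **(F2)** The square matrix $C_y$ with columns $s_{y,i}(y)$ has determinant $\prod_{x\to y}a_{xy}^{\operatorname{rk}\mathcal M_x}$, up to a unit.
- **(F3)** For each $y$, the values at $y$ of all members of the family span $\mathcal M_y$.

**Lemma 4.**

*(a) A good sheaf is isomorphic to $\bigoplus_w\mathcal B(w)^{\oplus m_w}$, where $m_w$ is the dimension of the image of $\mathcal K_w$ in $\mathcal M_w\otimes\Bbbk$.*

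*(b) A sheaf with a frame is good, and the columns of $C_y$ form a basis of $\mathcal K_y$. Thus $m_y=\operatorname{rank}(C_y\bmod\mathfrak m)$.*

*(c) Suppose $\mathcal M$ is good and all $\mathcal K_y$ are free. Then any extension of bases of the $\mathcal K_y$ to global sections satisfying (F1) is a frame.*

*Proof.* (a) Suppose the decomposition has been found on $\{x\prec y\}$. Then $\bigoplus_{w\prec y}\mathcal B(w)_y^{\oplus m_w}$ is a projective cover of $\mathcal M_{\partial y}$. The surjection $\partial_y:\mathcal M_y\to\mathcal M_{\partial y}$ is the direct sum of this cover and the zero map on a free module. The kernel of a projective cover lies in $\mathfrak m$ times the cover, so this free module has rank $m_y$. This extends the decomposition to $y$.

(b) Let $J$ be an initial segment and $\mathfrak q$ a height one prime of $S$. The edges whose label lies in $\mathfrak q$ are pairwise disjoint. Hence the colength of $\Gamma(J)_{\mathfrak q}$ in $\bigoplus_{x\in J}(\mathcal M_x)_{\mathfrak q}$ is
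$$\sum_{x\to y\text{ in }J}\operatorname{val}_{\mathfrak q}(a_{xy})\operatorname{rk}\mathcal M_x. \tag{3}$$
By (F1) and (F2), the $s_{y,i}$ with $y\in J$ span a free submodule of $\Gamma(J)$ with the same colength at every $\mathfrak q$. A free module over a normal noetherian domain is the intersection of its height one localizations. So these sections form a basis of $\Gamma(J)$.

It follows that the columns of $C_y$ form a basis of $\mathcal K_y$. It also follows that sections on $J$ extend, so $\mathcal M_{\partial y}\subset\partial_y\mathcal M_y$. Condition (F3) gives the reverse inclusion.

(c) By (2), the chosen sections give a basis of $\Gamma(J)$ for every initial segment $J$. Now (3) gives (F2), and goodness gives (F3). ∎

## 3. Deformed Verma modules

We treat two settings together. Each has a ring $S$ and elements $a(\beta,n)\in S$ for $\beta\in R^+$ and $n\in\mathbb Z$.

**(M)** Here $\ell=p$ is any prime, and $O$ is the ring of integers of a finite unramified extension of $\mathbb Q_p$. Put $S=O[[\alpha_1^\vee,\dots,\alpha_r^\vee]]$ and $a(\beta,n)=\beta^\vee+np$.

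**(Q)** Here $\ell\ge5$ is prime to $6$, and $\zeta$ is a primitive $\ell$-th root of unity. Either $O=\mathbb C$, or $O$ is the completion of $\mathbb Z[\zeta]$ at a prime $\mathfrak p$ above some $p\nmid6\ell$. Let $S$ be the completion, at the augmentation ideal $I$, of the group ring over $O$ of $\hat Y=Y\oplus\mathbb Z\delta$. Write $t^\gamma$ for the element corresponding to $\gamma\in\hat Y$, and put $a(\beta,n)=t^{\beta^\vee+n\delta}-1$.

Coroots are primitive in $Y$, and $O$ has characteristic zero. So in both settings the $a(\beta,n)$ are pairwise non-associate prime elements.

Let $\mathcal G$ be the graph on $X$ with an edge $y-m\beta\to y$, labelled $a(\beta,n)$, whenever
$$\beta\in R^+,\qquad m\ge1,\qquad\langle y+\rho,\beta^\vee\rangle-m=n\ell.$$
The two ends of this edge are exchanged by the reflection in $\langle\,\cdot+\rho,\beta^\vee\rangle=n\ell$. An edge is thus determined by one end and its label, and finite subgraphs of $\mathcal G$ are moment graphs.

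### 3.1. Standard facts

Let $e_i,f_i$ be the Chevalley generators, classical in (M) and quantum in (Q). Let $U^+$ be the $S$-algebra generated by the divided powers $e_i^{(n)}$. On the negative side we use **no** divided powers.

In (M), let $\mathfrak g=\mathfrak n^-\oplus\mathfrak b$ be the Chevalley Lie algebra and $U^-=U(\mathfrak n^-_S)$. Let $\Delta(y)=U^-v_y$ be the Verma module in which the $i$-th Cartan generator acts on $v_y$ by $\langle y,\alpha_i^\vee\rangle+\alpha_i^\vee\in S$.

In (Q), take the quantum parameter $q=\zeta t^{\delta/\ell}$. Write $d_\beta=(\beta,\beta)/2\in\{1,2,3\}$, $d_i=d_{\alpha_i}$ and $q_i=q^{d_i}$. Note that $q^{12}-1$ is a unit of $S$. Let $U^-$ be the $S$-algebra generated by the $f_i$. Let $\Delta(y)=U^-v_y$ be the Verma module in which $K_i$ acts on $v_y$ by
$$\kappa_i=q_i^{\langle y,\alpha_i^\vee\rangle}\,t^{d_i\alpha_i^\vee}.$$

Write $U^\pm_\nu$ for the part of weight $\pm\nu$, and $\Delta(y)_{y-\nu}=U^-_\nu v_y$. Let $P$ be Kostant's partition function. A vector is *singular* if it is homogeneous and killed by all $e_i^{(n)}$ with $n\ge1$.

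**PBW bases.** The ordered monomials in the root vectors $f_\beta$ form a basis of $U^-$. The ordered monomials in the divided powers of the $e_\beta$ form a basis of $U^+$. After base change to a field, $U^-$ is a domain, because it has a filtration whose associated graded ring is a polynomial or $q$-polynomial ring. For (Q), see [L2] and [DK, §1].

The algebra $U^+$ preserves $\Delta(y)$. After any base change, it also preserves $U^-u$ for each singular vector $u$. In (M) these facts follow from the Leibniz rule for the divided powers of $\operatorname{ad}e_i$. In (Q) they follow from $[e_i^{(n)},f_j]\in\delta_{ij}S[K_i^{\pm1}]e_i^{(n-1)}$.

**Duality in (Q).** Let $\mathbf f$ be Lusztig's algebra, with generators $\theta_i$ and with its bilinear form rescaled so that $(\theta_i,\theta_i)=1$. Let $\mathbf f_S$ be its divided power form. By the orthogonality of PBW bases [J1, 8.29–8.30], $U^-$ is the graded dual of $\mathbf f_S$. Its product is dual to the twisted coproduct.

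Identify $\Delta(y)$ with this dual. For $u\in U^-_\nu$ and $x\in\mathbf f_S$,
$$(q_i-q_i^{-1})^n\,(e_i^{(n)}u)(x)=\sum_{a+b=n}(-1)^b\kappa_i^{a-b}q_i^{a(n+1-\langle\nu,\alpha_i^\vee\rangle)}\,u\big(\theta_i^{(a)}x\,\theta_i^{(b)}\big). \tag{4}$$
Indeed, [L3, 1.2.13 and 3.1.6] give $(q_i-q_i^{-1})e_i=D_1-D_2$, where
$$(D_1u)(x)=\kappa_iq_i^{2-\langle\nu,\alpha_i^\vee\rangle}u(\theta_ix),\qquad (D_2u)(x)=\kappa_i^{-1}u(x\theta_i).$$
Since $D_1D_2=q_i^2D_2D_1$, formula (4) is the $q$-binomial theorem.

**The determinant.** The *Shapovalov matrix* $C(y,\nu)$ is the matrix, in PBW bases, of the pairing $U^+_\nu\times\Delta(y)_{y-\nu}\to Sv_y$. Up to a unit,
$$\det C(y,\nu)=\prod_{x\to y}a_{xy}^{\,P(\nu-(y-x))}. \tag{5}$$

To see this, put $j=\langle y+\rho,\beta^\vee\rangle-m$. The formulas of Shapovalov [H, Ch. 5] and De Concini–Kac [DK, 1.9] give the determinant as $\prod_{\beta,m}\phi_{\beta,m}^{P(\nu-m\beta)}$, up to a factor independent of the highest weight. Here
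$$\phi_{\beta,m}=\beta^\vee+j\ \text{ in (M)},\qquad \phi_{\beta,m}=(q^jt^{\beta^\vee})^{d_\beta}-(q^jt^{\beta^\vee})^{-d_\beta}\ \text{ in (Q)}.$$

The extra factor is read off from the leading term in the highest weight. In (M) it is $\pm1$: the leading term comes from the diagonal entries, and $e_\beta^{(n)}f_\beta^n$ contributes $\pm(\beta^\vee)^n$. In (Q) the leading term comes from the summands with $b=0$ in (4). So the factor is a unit times the determinant of the perfect pairing between $U^-_\nu$ and $(\mathbf f_S)_\nu$, which is a unit.

Finally, $\phi_{\beta,m}$ is a unit unless $j=n\ell$ for some $n$, and in that case it is associate to $a(\beta,n)$. This gives (5).

**Simple modules.** Let $L(y)$ be the quotient of $\Delta(y)\otimes\Bbbk$ by the radical of the pairing. Thus
$$\dim L(y)_{y-\nu}=\operatorname{rank}\big(C(y,\nu)\bmod\mathfrak m\big).$$
This number depends on $y$ only modulo $\ell X$. Suppose $y$ is $\ell$-restricted.

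- In (M), $V_y$ is generated from its highest vector by $U^-$ (Curtis; see [J2, II.3.15]). Its only singular line is the highest one. So $\operatorname{ch}L(y)=[V_y]$.
- In (Q) with $O=\mathbb C$, consider the simple module $L_\zeta(y)$ of Lusztig's quantum group. It is generated from its highest vector by the $f_i$, and only its highest line is killed by all the $e_i$ [L1, 7.1]. So $\operatorname{ch}L(y)=\operatorname{ch}L_\zeta(y)$.

In (Q), the matrices $C(y,\nu)\bmod I$ have entries in $\mathbb Z[\zeta,1/\ell]$ and do not depend on $O$. These are the matrices of Theorem 2. Their ranks can only drop modulo $\mathfrak p$. Since the $f_\beta^\ell$ act by zero on $V_y$ and on $L_\zeta(y)$, we obtain in every setting, for every $y$,
$$\dim L(y)\le\ell^N,\qquad L(y)_{y-\nu}\ne0\ \Longrightarrow\ \nu\le2(\ell-1)\rho. \tag{6}$$

### 3.2. The Whittaker functional

In (M), let $\chi:U^-\to S$ be the character sending each $f_i$ to $1$ and the other root vectors to $0$. In (Q), for $u$ of degree $\nu=\sum\nu_i\alpha_i$, put
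$$\chi(u)=u\big(\theta_1^{(\nu_1)}\cdots\theta_r^{(\nu_r)}\big).$$
The formula for the coproduct of divided powers [L3, 1.4.2] gives, for $u,u'$ of degrees $\nu,\nu'$,
$$\chi(uu')=q^{\omega(\nu,\nu')}\chi(u)\chi(u'),\qquad \omega(\nu,\nu')=\sum_id_i\nu_i\nu'_i+\sum_{i<j}(\alpha_i,\alpha_j)\nu'_i\nu_j. \tag{7}$$
In (M), the same identity holds with $q=1$.

**Lemma 5.** *If $uv_y\in\Delta(y)\otimes\Bbbk$ is singular and nonzero, then $\chi(u)\ne0$.*

*Proof.* Work over the algebraic closure of $\Bbbk$. Consider the simply connected Chevalley group over this field. Let $B_u$ be the unipotent radical of its positive Borel subgroup, and let $P_i\supset L_i$ be the minimal parabolic and Levi subgroups for $\alpha_i$.

We first construct a $U^+$-stable graded subspace $Z$ of the Verma module. We identify it with the ring of functions on an $N$-dimensional affine space $\mathcal X$, with degrees multiplied by $\ell$.

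In (M), let $Z$ consist of the polynomials in the $f_\beta^p$ applied to $v_y$, and let $\mathcal X=(\mathfrak g/\mathfrak b)^*$. The map $x\mapsto x^p-x^{[p]}$ is semilinear and equivariant, and has central image. For $x\in\mathfrak b$ its value kills $v_y$. It therefore gives a semilinear, $B_u$-equivariant bijection from the functions on $\mathcal X$ onto $Z$. Let $x_i$ be the linear function $f_i$ on $\mathcal X$.

In (Q), use the quantum Frobenius map from the specialization of $\mathbf f_S$ onto $\operatorname{Dist}(B_u)$ [L3, 35.1.7]. It sends $\theta_i^{(n)}$ to the $(n/\ell)$-th divided power if $\ell\mid n$, and to $0$ otherwise. Let $Z$ be the image of its transpose, and let $\mathcal X=B_u$. Since $\kappa_i^\ell=q^\ell=1$ in $\Bbbk$ and $\ell$ is odd, formula (4) shows the following:

- $e_i^{(n)}$ kills $Z$ unless $\ell\mid n$;
- $e_i^{(\ell n)}$ acts on $Z$ as a nonzero multiple of the $n$-th divided power for the conjugation action on $\mathcal X$.

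Let $x_i:B_u\to\mathbb G_a$ be the coordinate of the simple root $\alpha_i$.

In both cases, $x_i$ is a $B_u$-invariant coordinate function of weight $-\alpha_i$. Its zero set carries a compatible action of $L_i$: it is $(\mathfrak g/\operatorname{Lie}P_i)^*$ in (M), and the unipotent radical of $P_i$ in (Q). Also, $\chi$ takes the value $1$ on the element of $Z$ corresponding to any monomial $\prod x_i^{n_i}$.

Next we show that $Z\cap U^-uv_y\ne0$. Let $\Phi(s)=\prod_{\beta\in R^+}(1-s^{\operatorname{ht}\beta})^{-1}$, and let $d$ be the height of the degree of $u$. The Hilbert series of $Z$ is $\Phi(s^\ell)$. Since $U^-$ is a domain, that of $U^-/U^-u$ is $(1-s^d)\Phi(s)$. If the intersection were zero, we would have $\Phi(s^\ell)\le(1-s^d)\Phi(s)$ for $0<s<1$. This fails as $s\to1$.

Choose a nonzero homogeneous element $z$ of the intersection whose degree has least height. It is singular, so the corresponding function is fixed by each simple root subgroup. Write this function as $z'\prod x_i^{n_i}$, where no $x_i$ divides $z'$, and let $-\eta$ be the weight of $z'$.

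The restriction of $z'$ to $\{x_i=0\}$ is a nonzero highest weight vector in a rational $L_i$-module. So $\langle-\eta,\alpha_i^\vee\rangle\ge0$ for every $i$. As $\eta$ is a nonnegative combination of simple roots, $(\eta,\eta)\le0$, and hence $\eta=0$.

Thus $z'$ is a nonzero constant, and $\chi(z)\ne0$. Since $z=u'uv_y$ for some homogeneous $u'$, (7) gives $\chi(u)\ne0$. ∎

**Lemma 6.** *Let $x\to y$ be an edge with label $a$. There is $\vartheta\in U^-_{y-x}/aU^-_{y-x}$ with $\chi(\vartheta)=1$ such that the map*
$$\Delta(x)/a\Delta(x)\to\Delta(y)/a\Delta(y),\qquad uv_x\mapsto u\vartheta v_y,$$
*commutes with $U^+$.*

*Proof.* Let $K$ be the fraction field of $S/aS$. By (5), the pairing on $\Delta(y)\otimes K$ is degenerate in degree $y-x$ and nondegenerate in all smaller degrees. So there is a nonzero singular vector $\vartheta v_y$ of weight $x$ over $K$.

Consider the map of finite free $S$-modules
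$$u\mapsto\big(\chi(u),\,(e_i^{(n)}uv_y)_{i,\,n\ge1}\big),\qquad u\in U^-_{y-x}.$$
By Lemma 5 it is injective modulo $\mathfrak m$, so it has a left inverse over $S$. Therefore $\chi(\vartheta)\ne0$, and we may assume $\chi(\vartheta)=1$. Applying the left inverse to $(1,0)$ shows that $\vartheta$ has coefficients in $S/aS$.

Over $K$, the stated map is a homomorphism of Verma modules. It commutes with the divided powers because $K$ has characteristic zero and, in (Q), $q$ is not a root of unity in $K$. Both modules are free over $S/aS$, so the same holds over that ring. ∎

## 4. The multiplicity formula

**Proposition 7.** *In both settings, for every $y\in X$,*
$$\operatorname{ch}\Delta(y)=\sum_wb(w,y)\operatorname{ch}L(w).$$
*Moreover, the kernels $\mathcal K_y$ of every $\mathcal B(w)$ are free.*

*Proof.* Fix $\lambda\in X$. Restrict $\mathcal G$ to the weights $y\ge\lambda$ for which $\operatorname{ht}(y-\lambda)$ is at most some arbitrary bound. This finite set contains the interval between any two of its vertices. Let $\prec$ refine the dominance order.

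Define $\psi_y:\Delta(y)\to S$ by
$$\psi_y(uv_y)=q^{-\omega(\nu,\,y-\lambda)}\chi(u)\qquad(u\in U^-_\nu).$$
For an edge $x\to y$, let $\varphi_{xy}$ be the map of Lemma 6, rescaled by a power of $q$ so that $\psi_y\varphi_{xy}(v_x)=1$. By (7) and the bilinearity of $\omega$,
$$\psi_y\circ\varphi_{xy}=\psi_x\pmod{a_{xy}}.$$

Define a sheaf by
$$\mathcal M_y=\operatorname{Hom}_S(\Delta(y)_\lambda,S),\qquad\rho_{xy}(g)=g\circ\varphi_{xy}.$$
For $e\in U^+$, put $s_e(y)=\psi_y\circ e\in\mathcal M_y$. Since $\varphi_{xy}$ commutes with $e$, each $s_e$ is a global section.

Take for the $s_{y,i}$ the sections $s_e$ with $e$ in the PBW basis of $U^+_{y-\lambda}$. We check that they form a frame.

- (F1): if $s_{y,i}(x)\ne0$, then $y$ is a weight of $\Delta(x)$, so $y\le x$.
- (F2): the matrix $C_y$ is the Shapovalov matrix $C(y,y-\lambda)$, and $\operatorname{rk}\mathcal M_x=P(x-\lambda)$. So (F2) is (5).
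- (F3): let $u\ne0$ lie in $\Delta(y)_\lambda\otimes\Bbbk$. Some homogeneous $e\in U^+$ makes $eu$ singular and nonzero. Then $\psi_y(eu)\ne0$ by Lemma 5. So the values of the frame span $\mathcal M_y\otimes\Bbbk$, and Nakayama's lemma applies.

By Lemma 4,
$$\mathcal M\cong\bigoplus_w\mathcal B(w)^{\oplus\dim L(w)_\lambda}.$$
Taking ranks at $y$ gives the character identity at the weight $\lambda$.

For $\lambda=w$, the sheaf $\mathcal B(w)$ is a direct summand of $\mathcal M$. Its kernels are then summands of free modules over a local ring, so they are free. ∎

The matrix $b$ is unitriangular, and its inverse $c$ satisfies
$$\operatorname{ch}L(y)=\sum_wc(w,y)\operatorname{ch}\Delta(w). \tag{8}$$
In particular, in (M) neither $b$ nor $c$ depends on the choice of $O$.

**Proof of Theorem 3.** Work in (M), and let $y$ be restricted. Write $[V_y]=\sum_{\mu\in X^+}n_\mu E^0_\mu$. By Weyl's formula, $E^0_\mu$ equals $\operatorname{ch}\Delta(\mu)$ plus a combination of Verma characters with non-dominant highest weights. So (8) gives $n_\mu=c(\mu,y)$. Steinberg's tensor product theorem completes the proof. ∎

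## 5. Comparison with a fixed root of unity

For $\ell\ge h$, the weights $\lambda_\ell(A)$ form a union of components of $\mathcal G$. In terms of alcoves, this subgraph has an edge $A\to s_{\beta,n}A$, labelled $a(\beta,n)$, whenever $\langle\,\cdot\,,\beta^\vee\rangle<n$ on $A$. Here $s_{\beta,n}$ is the reflection in $\langle\,\cdot\,,\beta^\vee\rangle=n$. The underlying graph does not depend on $\ell$.

For $\xi\in A$, put $\mathsf d(A)=\sum_{\beta\in R^+}\lfloor\langle\xi,\beta^\vee\rangle\rfloor$. This integer increases strictly along edges [J2, II.6.6], and
$$2\operatorname{ht}\xi-N<\mathsf d(A)<2\operatorname{ht}\xi.$$
Call a pair $(A,A')$ *close* if $\mathsf d(A')-\mathsf d(A)\le3H$. Since $N\le H$,
$$\lambda_\ell(A')-\lambda_\ell(A)\le2(\ell-1)\rho\ \Longrightarrow\ (A,A')\text{ is close}. \tag{9}$$

**Proposition 8.** *Let $p,\ell,\mathfrak p$ be as in Theorem 2, and let $O$ be the completion of $\mathbb Z[\zeta]$ at $\mathfrak p$. For a close pair of alcoves $(w,w')$, the number $b(w,w')$ is the same in setting (Q) as in setting (M) for the prime $p$.*

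*Proof.* We work on the interval $[w,w']$, which we may assume nonempty. Its paths have at most $3H$ edges. For fixed $y$ and $\beta$, the alcoves $s_{\beta,n}y$ are translates of one another by multiples of $\beta$, so they have distinct values of $\mathsf d$. Thus each vertex has at most $k=3NH$ incoming edges.

Put $\Lambda=3Hk=9NH^2$. By (1),
$$2\Lambda<\tfrac9{16}h^8<p-1.$$
Let $\mathcal B=\mathcal B(w)$ in setting (Q). We shall construct the sheaf $\mathcal B(w)$ of setting (M) from it, without changing any ranks.

*Step 1: a grading.* The group $\mu_{p-1}\subset\mathbb Z_p^\times$ acts on $S$ by the $O$-algebra automorphisms $t^\gamma\mapsto t^{\epsilon\gamma}$. For $\gamma\in\hat Y$, put
$$z_\gamma=\frac1{p-1}\sum_{\epsilon\in\mu_{p-1}}\epsilon^{-1}(t^{\epsilon\gamma}-1).$$
Then $z_\gamma\in(t^\gamma-1)(1+I)$, and $\epsilon$ multiplies $z_\gamma$ by $\epsilon$.

Take the $z_\gamma$ with $\gamma=\alpha_1^\vee,\dots,\alpha_r^\vee,\delta$ as power series coordinates on $S$, and denote these coordinates again by $\alpha_1^\vee,\dots,\alpha_r^\vee,\delta$. Grade $S$ by total degree modulo $p-1$. Every $z_\gamma$ is homogeneous of degree $1$ and has linear term $\gamma$.

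Replace each label $t^\gamma-1$ by its associate $z_\gamma$. The construction of $\mathcal B$ can then be carried out with graded modules, with $\mathcal B_w$ generated in degree $0$. Choose homogeneous bases of the $\mathcal B_y$ and of the $\mathcal K_y$; the latter are free by Proposition 7. By Lemma 4(c), the bases of the $\mathcal K_y$ extend to a homogeneous frame.

Let $a_y$ be the product of the labels of the edges entering $y$. Since $a_y\mathcal B_y\subset\mathcal K_y$, there is a matrix $C'_y$ with homogeneous entries such that
$$C'_yC_y=a_y\cdot1. \tag{10}$$

*Step 2: the degrees are small.* Suppose the longest path from $w$ to $y$ has $j$ edges. We claim that the degrees of the bases of $\mathcal B_y$ and $\mathcal K_y$ have integer representatives in $[0,kj]$.

This is clear for $y=w$. For $y\ne w$, the module $\mathcal B_y$ is a projective cover of a quotient of $\Gamma(J_y)$. The module $\Gamma(J_y)$ is filtered by the $\mathcal K_x$ with $x\in J_y$. By induction, the degrees of the basis of $\mathcal B_y$ have representatives in $[0,k(j-1)]$.

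Now $a_y\notin I^{k+1}$. By (10), every column of $C_y$ therefore has an entry containing a monomial of total degree at most $k$. So the degree of each basis vector of $\mathcal K_y$ exceeds that of some basis vector of $\mathcal B_y$, modulo $p-1$, by an integer in $[0,k]$. This proves the claim.

Fix such representatives. They all lie in $[0,\Lambda]$.

*Step 3: leading terms.* Lift each $\rho_{xy}$ to a homogeneous matrix $R_{xy}$ over $S$. For each member $s$ of the frame, write
$$R_{xy}s(y)-s(x)=a_{xy}\,g_{s,x,y}. \tag{11}$$
Give the labels degree $1$. The chosen representatives then assign an integer *nominal degree* to each entry of $R_{xy}$, $s(x)$, $g_{s,x,y}$ and $C'_y$. Equations (10) and (11) are homogeneous for these degrees.

Every nominal degree $n$ satisfies $|n|\le2\Lambda<p-1$. An entry $f$ of nominal degree $n$ involves only monomials of degree congruent to $n$ modulo $p-1$. Hence all its monomials have degree at least $n$, and it has a constant term only if $n=0$.

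Let $f^\circ$ be the part of $f$ of total degree exactly $n$; this is $0$ if $n<0$. Then $f^\circ$ is a polynomial with the same constant term as $f$. Equations (10) and (11) remain true when $\circ$ is applied to every entry, and the labels become $\beta^\vee+n\delta$.

By (10), $\det C_y^\circ\ne0$. So $\det C_y^\circ$ is the lowest homogeneous part of $\det C_y$. By (F2), it equals $\prod_{x\to y}(a_{xy}^\circ)^{\operatorname{rk}\mathcal B_x}$ times an element of $O^\times$.

*Step 4: specialization.* Substitute $\delta=p$ in all these polynomials. The labels become $\beta^\vee+np$, and the matrices $R_{xy}^\circ$ define a sheaf in setting (M) with the same ranks as $\mathcal B$.

By (11), the $s^\circ$ give global sections. They satisfy (F1), and they satisfy (F2) by Step 3. No entry has changed modulo the maximal ideal. So (F3) holds, and the ranks of the $C_y$ over $\Bbbk$ are unchanged: they are $1$ for $y=w$ and $0$ otherwise. By Lemma 4, this sheaf is $\mathcal B(w)$ in setting (M). ∎

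**Proof of Theorem 2.** In setting (Q) with $O=\mathbb C$, the labelled graph on alcoves does not depend on $\ell$. Let $c^0$ be its inverse multiplicity matrix. By (8), $c^0$ describes the complex quantum group both at an $\ell$-th and at a $p$-th root of unity.

An entry of $c$ depends only on the entries of $b$ in the corresponding interval. By Proposition 8, settings (M) and (Q) at $\mathfrak p$ therefore have the same matrix $c$ on close pairs. Call it $c^p$, and consider the condition
$$c^p(A',A)=c^0(A',A)\quad\text{for all close pairs }(A',A). \tag{12}$$

Condition 2 says that $\operatorname{ch}L(\lambda_\ell(A))$ is the same over $\mathbb C$ as modulo $\mathfrak p$. This implies (12), because expansions in Verma characters are unique.

Conversely, assume (12). By (8) and (9), the two characters agree at each weight $\lambda_\ell(A)-\nu$ with $\nu\le2(\ell-1)\rho$. By (6), both vanish at all other weights. So condition 2 is equivalent to (12).

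The same argument, with $p$ in place of $\ell$, shows that (12) is equivalent to
$$[V_{\lambda_p(A)}]=\operatorname{ch}L_{\zeta_p}(\lambda_p(A)),$$
where $\zeta_p\in\mathbb C$ is a primitive $p$-th root of unity. The right side equals $E^1_{\lambda_p(A)}$ by the quantum character formula, which holds for $p>h$; see [J2, II.H.12] and [L, §6]. Thus conditions 1 and 2 are equivalent.

If (L) holds, then so does condition 1, since $E^\infty_\lambda=E^1_\lambda$ for restricted $\lambda$ [L, §5]. Conversely, suppose condition 1 holds for every restricted alcove. Every restricted weight $\lambda$ has $(\lambda+\rho)/p$ in the upper closure of a restricted alcove. So Jantzen's translation principle [J2, II.7.17] gives $[V_\lambda]=E^1_\lambda$ for all restricted $\lambda$. Steinberg's theorem and [L, 6(c)] then give (L). ∎

## 6. Proof of Theorem 1

Let $\ell$ be as in Theorem 1, so $\ell\ge5$. Fix a restricted alcove $A$ and put $y=\lambda_\ell(A)$. Let $y-\nu$ be a weight of $L_\zeta(y)$, of multiplicity $m_\nu$, and let $k=\operatorname{ht}\nu$. By (1) and (6),
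$$k<\ell^4/4,\qquad\sum_\nu m_\nu\le\ell^N.$$

Consider the matrix of the scalars by which the products
$$e_{j_1}\cdots e_{j_k}f_{i_1}\cdots f_{i_k}$$
act on the highest vector, where both words have degree $\nu$. By [L1, 7.1], as recalled in §3.1, it has rank $m_\nu$ over $\mathbb C$. Choose a nonzero minor $D_{A,\nu}$ of size $m_\nu$.

By the commutation relations, each entry is a sum of at most $k!$ products of $k$ quantum integers at primitive $\ell$-th roots of unity. Up to sign, each such quantum integer is a sum of at most $\ell/2$ powers of $\zeta$. So the entries lie in $\mathbb Z[\zeta]$, and all their conjugates have absolute value at most
$$k!\,(\ell/2)^k\le\exp\big(\tfrac54\ell^4\log\ell\big).$$

Hadamard's inequality now gives, for each complex embedding $\sigma$,
$$\log|\sigma D_{A,\nu}|\le m_\nu\Big(\tfrac N2\log\ell+\tfrac54\ell^4\log\ell\Big)\le\tfrac32m_\nu\ell^4\log\ell\le\tfrac12m_\nu\ell^5.$$
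The last step uses $\ell\ge5$.

There are fewer than $\ell$ embeddings and at most $|W|$ restricted alcoves. Hence the positive integer
$$D=\prod_{A,\nu}\big|\operatorname{Norm}_{\mathbb Q(\zeta)/\mathbb Q}D_{A,\nu}\big|$$
satisfies
$$\log D\le\tfrac12|W|\,\ell^{N+6}=\tfrac12M_G.$$

Let $p>h^8$ be a prime not dividing $D$, and let $\mathfrak p$ lie above it. Then $p\nmid6\ell$, and every $D_{A,\nu}$ is nonzero modulo $\mathfrak p$. The words used above lie in $U^+$ and $U^-$, so each Shapovalov matrix has rank at least $m_\nu$ modulo $\mathfrak p$. Its rank cannot increase under reduction. Thus condition 2 of Theorem 2 holds for every restricted alcove, and (L) holds.

Every exceptional prime therefore divides $D$ or is at most $h^8$. The product of the primes up to $h^8$ is at most $4^{h^8}$. Moreover $h^8\log4\le M_G/2$: this is clear when $N\ge3$, and in type $A_1$ it reads $256\log4\le5^7$. So the product of all exceptional primes is at most $\exp(M_G)$.

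Finally, a product of $j\ge3$ distinct primes exceeds $\exp(j)$. So there are at most $M_G$ exceptional primes. ∎
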